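# Short proofs for unbounded composition operators: moment sequences, the failure of Lambert's criterion, and formal normality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Budzyński, Jabłoński, Jung and Stochel characterized the composition operators in $L^2$-spaces that generate Stieltjes moment sequences. They deduced that Lambert's characterizations of subnormality fail for unbounded operators. We give a short, self-contained proof of the characterization and of this failure. Earlier counterexamples use N-extremal solutions of indeterminate moment problems. Ours has the explicit point masses $5^{k^2}$ and $6^{-j}$ and is verified by summing a geometric series. We also give a short proof of the same authors' theorem that formally normal composition operators are normal.

## 1. Introduction

Let $(X,\mathscr A,\mu)$ be a $\sigma$-finite measure space. Let $\phi\colon X\to X$ be measurable and *nonsingular*, that is, $\mu\circ\phi^{-1}\ll\mu$. The composition operator $C=C_\phi$ is given by
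$$Cf=f\circ\phi,\qquad \mathcal D(C)=\{f\in L^2(\mu): f\circ\phi\in L^2(\mu)\}.$$
For $n\ge0$, let $h_n\colon X\to[0,\infty]$ be the Radon–Nikodym derivative of $\mu\circ\phi^{-n}$ with respect to $\mu$, with $h_0=1$. Put $\mathcal D^\infty=\bigcap_n\mathcal D(C^n)$.

A real sequence $(\gamma_n)_{n\ge0}$ is a *Stieltjes moment sequence* if $\gamma_n=\int t^n\,d\rho(t)$ for some positive Borel measure $\rho$ on $[0,\infty)$. The operator $C$ *generates Stieltjes moment sequences* if $\mathcal D^\infty$ is dense and $(\|C^nf\|^2)_{n\ge0}$ is a Stieltjes moment sequence for every $f\in\mathcal D^\infty$.

A densely defined operator $S$ is *hyponormal* if $\mathcal D(S)\subseteq\mathcal D(S^*)$ and $\|S^*f\|\le\|Sf\|$ on $\mathcal D(S)$. It is *formally normal* if these norms are always equal, and *normal* if in addition $\mathcal D(S)=\mathcal D(S^*)$. Equivalently, $S$ is normal if it is closed and $S^*S=SS^*$ [11, p. 125]. It is *subnormal* if it has a normal extension in a possibly larger Hilbert space.

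### The results

The main result of [4] is Theorem 10.4 together with Conclusion 10.5. These are Theorems A and B below.

**Theorem A.** *The following conditions are equivalent.*

- **(i)** *$C$ generates Stieltjes moment sequences.*
- **(ii)** *$(h_n(x))_{n\ge0}$ is a Stieltjes moment sequence for almost every $x$.*
- **(iii)** *Every $\mathcal D(C^n)$ is dense, and $(\mu(\phi^{-n}(\Delta)))_{n\ge0}$ is a Stieltjes moment sequence for every $\Delta\in\mathscr A$ for which all its terms are finite.*
- **(iv)** *Every $h_n$ is finite a.e., and $L(p):=\sum_n p_nh_n\ge0$ a.e. for every complex polynomial $p(t)=\sum_n p_nt^n$ that is nonnegative on $[0,\infty)$.*

*If they hold, then for every $n\ge0$ we have $C^n=C_{\phi^n}$, and $\mathcal D^\infty$ is a core for $C^n$.*

For bounded $C$, Lambert [10] showed that these conditions characterize subnormality. For unbounded $C$ they do not.

**Theorem B.** *There is an injective composition operator that satisfies* (i)–(iv) *and is not hyponormal, hence not subnormal. The measure can be taken either discrete or equivalent to Lebesgue measure on $[0,\infty)$.*

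We also prove the other principal theorem of [4], its Theorem 9.4.

**Theorem C.** *$C$ is normal if and only if it is formally normal.*

### Previous proofs

The proof of Theorem A in [4] obtains the density and core statements from the abstract Mittag-Leffler theorem and a density lemma for weighted $L^2$-spaces (Theorem 4.7 and Lemma A.1 there). It passes from integral to pointwise inequalities through Lemma A.5, Corollary A.6 and Lemma 10.1. It treats (iii) separately, by approximation with simple functions. The monograph [6] extends Theorem A to weighted composition operators, which we do not consider. For discrete spaces with finite fibres, a short proof of (i)⇔(ii) appears in [7].

The hard part of Theorem B is the example, which [4] quotes from Jabłoński, Jung and Stochel [9]. That example lives on a tree with a vertex of infinite valency and is built from N-extremal measures. Locally finite examples, on graphs with one circuit, were found in [5]. The recent paper [7] gives examples on simpler one-circuit graphs, and also a noninjective example, which answers [5, Problem 3.3.6]. The constructions in [5] and [7] use the Krein and Friedrichs measures of an indeterminate moment problem.

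The proof of Theorem C in [4] uses the polar decomposition, a formula for $C^*$, conditional expectations and an analysis of $C^2$. A second proof there uses a theorem on quasinormal operators. Budzyński [3] gave an elementary proof for discrete spaces.

### What is new

The statements of Theorems A, B and C are known. The contributions here are the following.

1. **Theorem A.** A single truncation lemma, with a two-line proof, replaces the Mittag-Leffler theorem, the auxiliary lemmas listed above and the simple-function approximation. The equivalence becomes one cycle of four implications.
2. **Theorem B.** We give an explicit example whose verification uses no theory of indeterminate moment problems. It lives on a tree with a single branching vertex, of valency two. Changing one parameter gives a noninjective example, and also a hyponormal example that is not subnormal.
3. **Theorem C.** The proof uses two cutoffs and monotone convergence. It needs no formula for $C^*$.

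Beyond basic measure theory and Hilbert space theory, we use only the following classical result, which is also used in [4].

**Stieltjes' theorem** [1, Theorem 6.2.5]. *A real sequence $(\gamma_n)_{n\ge0}$ is a Stieltjes moment sequence if and only if*
$$\sum_{i,j}\gamma_{i+j+e}\,a_ia_j\ge0\quad\text{for } e\in\{0,1\}\text{ and all finite real sequences }(a_i).\tag{S}$$

By continuity, it suffices to check (S) for rational $a_i$.

## 2. Proof of Theorem A

For measurable $f$, change of variables gives
$$\int|f\circ\phi^n|^2\,d\mu=\int|f|^2h_n\,d\mu.\tag{1}$$
Both $C^n$ and $C_{\phi^n}$ act by $f\mapsto f\circ\phi^n$. By (1), their domains are
$$\begin{aligned}\mathcal D(C^n)&=\Big\{f:\int|f|^2(h_0+\dots+h_n)\,d\mu<\infty\Big\},\\ \mathcal D(C_{\phi^n})&=\Big\{f:\int|f|^2(1+h_n)\,d\mu<\infty\Big\}.\end{aligned}\tag{2}$$
Every $f\in\mathcal D(C^n)$ vanishes a.e. on $\{h_n=\infty\}$. Since $\mu$ is $\sigma$-finite,
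$$\mathcal D(C^n)\text{ is dense}\ \Longrightarrow\ h_n<\infty\text{ a.e.}\tag{3}$$
Thus each of (i)–(iv) forces every $h_n$ to be finite a.e. After a change on a null set, we may assume in this section that every $h_n$ is finite everywhere.

The next lemma uses the familiar device from the proof of Egorov's theorem.

**Lemma 1.** *Let $\nu$ be a finite measure on $\mathscr A$ and let $\varepsilon>0$. There is $E\in\mathscr A$ with $\nu(X\setminus E)<\varepsilon$ such that each $h_n$ is bounded on $E$.*

*Proof.* Choose $c_n<\infty$ with $\nu\{h_n>c_n\}<2^{-n-1}\varepsilon$, and put $E=\bigcap_{n\ge0}\{h_n\le c_n\}$. ∎

**Density and cores.** Let $m\ge0$, $f\in\mathcal D(C^m)$ and $\varepsilon>0$. Apply Lemma 1 to $d\nu=|f|^2(1+h_m)\,d\mu$. Then $\chi_Ef\in\mathcal D^\infty$ by (2), and (1) gives
$$\|f-\chi_Ef\|^2+\|C^m(f-\chi_Ef)\|^2=\nu(X\setminus E)<\varepsilon.$$
So $\mathcal D^\infty$ is a core for $C^m$. The case $m=0$ says that $\mathcal D^\infty$ is dense. This settles all the density and core assertions in the theorem.

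**(i)⇒(iii).** For $\Delta$ as in (iii), we have $\chi_\Delta\in\mathcal D^\infty$ and $\|C^n\chi_\Delta\|^2=\mu(\phi^{-n}(\Delta))$.

**(iii)⇒(iv).** Let $p\ge0$ on $[0,\infty)$; its coefficients are then real. Suppose that $L(p)<0$ on a set $A$ of positive measure, which we may take to be finite. Apply Lemma 1 with $\nu=\mu(A\cap\cdot\,)$ and $\varepsilon=\mu(A)$, and put $\Delta=A\cap E$. Then $\mu(\Delta)>0$, and all the numbers $\mu(\phi^{-n}(\Delta))=\int_\Delta h_n\,d\mu$ are finite. By (iii), they are the moments of a positive measure $\rho$ on $[0,\infty)$. This gives the contradiction
$$0>\int_\Delta L(p)\,d\mu=\int p\,d\rho\ge0.$$

The next two implications use (S) in the same way as [4].

**(iv)⇒(ii).** Apply (iv) to the countably many polynomials $t^e(\sum_ia_it^i)^2$ with $e\in\{0,1\}$ and rational $a_i$. Outside a single null set, $(h_n(x))_n$ satisfies (S).

**(ii)⇒(i).** Let $f\in\mathcal D^\infty$. Multiply the inequalities (S) for $(h_n(x))_n$ by $|f(x)|^2$ and integrate. By (1), the result is (S) for $(\|C^nf\|^2)_n$.

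**Powers.** For $0\le j\le n$ we have $t^j\le1+t^n$ on $[0,\infty)$. So (iv) gives $h_j\le1+h_n$ a.e. The two domains in (2) therefore coincide, and $C^n=C_{\phi^n}$. ∎

## 3. Proof of Theorem B

The idea is that $5^{n^2}$ remains a moment sequence when its terms are multiplied by arbitrary factors in $[1,2]$. We can therefore attach a light branch to a line with masses $5^{k^2}$ without destroying the moment property. A suitable branch does destroy hyponormality.

Sequences of the form $q^{n^2}$ go back to Stieltjes and also appear in [9]. That sufficiently rapid growth makes a sequence a moment sequence is an idea of Boas [8]. The next lemma is a special case of a theorem of Bisgaard [2]; we prove it directly by diagonal dominance.

**Lemma 2.** *Let $k\in\mathbb Z$. If*
$$5^{(k+n)^2}\le\gamma_n\le2\cdot5^{(k+n)^2}\qquad(n\ge0),$$
*then $(\gamma_n)$ is a Stieltjes moment sequence.*

*Proof.* Put $d_i=5^{(k+2i)^2/2}$ and $b_{ij}=\gamma_{i+j}/(d_id_j)$. Since
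$$\tfrac12(k+2i)^2+\tfrac12(k+2j)^2-(k+i+j)^2=(i-j)^2,$$
we have $b_{ii}\ge1$ and $0<b_{ij}\le2\cdot5^{-(i-j)^2}$. Hence
$$\sum_{j\ne i}b_{ij}\le4\sum_{m\ge1}5^{-m}=1.$$
Given a finite real sequence $(a_i)$, put $x_i=d_ia_i$. From $2|x_ix_j|\le x_i^2+x_j^2$ and $b_{ij}=b_{ji}$ we get
$$\sum_{i,j}\gamma_{i+j}a_ia_j=\sum_{i,j}b_{ij}x_ix_j\ge\sum_i\Big(b_{ii}-\sum_{j\ne i}b_{ij}\Big)x_i^2\ge0.$$
This is (S) for $e=0$. The case $e=1$ follows because $(\gamma_{n+1})$ satisfies the hypothesis with $k+1$ in place of $k$. ∎

**The example.** Fix $0<r\le1$. Let $X=\mathbb Z\sqcup\{0',1',2',\dots\}$ and $\mathscr A=2^X$, with masses
$$\mu\{k\}=5^{k^2}\quad(k\in\mathbb Z),\qquad \mu\{j'\}=r^j\quad(j\ge0).$$
Define $\phi(k)=k-1$, $\phi(0')=-1$, and $\phi(j')=(j-1)'$ for $j\ge1$:
$$\begin{array}{ccccccccccc}
\cdots&\leftarrow&-2&\leftarrow&-1&\leftarrow&0&\leftarrow&1&\leftarrow&\cdots\\
&&&&&\nwarrow&&&&&\\
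&&&&&&0'&\leftarrow&1'&\leftarrow&\cdots
\end{array}$$
All points have positive mass, so $\phi$ is nonsingular and
$$h_n(x)=\frac{\mu(\phi^{-n}\{x\})}{\mu\{x\}}.$$
Since $\phi$ is onto, $C$ is injective.

**The moment property.** On the branch, $h_n(j')=r^n$, which is the moment sequence of the point mass at $r$.

For $k\in\mathbb Z$, the set $\phi^{-n}\{k\}$ consists of $k+n$ and possibly $(k+n)'$. The first point has mass $5^{(k+n)^2}\ge1$, and the second has mass at most $1$. So Lemma 2 applies to $\gamma_n=\mu(\phi^{-n}\{k\})$.

Thus (ii) holds, and with it all the conditions and conclusions of Theorem A.

**Failure of hyponormality.** By the definition of the adjoint, a densely defined $C$ is hyponormal if and only if
$$|\langle f,Cg\rangle|\le\|Cf\|\,\|g\|\qquad(f,g\in\mathcal D(C)).\tag{4}$$
This holds whenever $C$ has a normal extension $N$, because then $\langle f,Cg\rangle=\langle N^*f,g\rangle$ and $\|N^*f\|=\|Cf\|$.

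Take $f=\chi_{\{0'\}}$ and $g=\chi_{\{-1\}}$. Then $Cf=\chi_{\{1'\}}$ and $Cg=\chi_{\{0,0'\}}$, so
$$\langle f,Cg\rangle=1,\qquad\|Cf\|^2=r,\qquad\|g\|^2=5.$$
Hence (4) fails whenever $r<1/5$, for instance when $r=1/6$.

**A nonatomic version.** Give $X\times[0,1)$ the product of $\mu$ and Lebesgue measure, and use the map $\phi\times\mathrm{id}$. Its Radon–Nikodym derivatives are $(x,s)\mapsto h_n(x)>0$. So (ii) holds, and the operator is injective by (1). The same $f$ and $g$, regarded as functions of $(x,s)$, violate (4).

Finally, enumerate $X=\{x_0,x_1,\dots\}$ and identify $(x_m,s)$ with $m+s$. The product measure becomes a measure equivalent to Lebesgue measure on $[0,\infty)$. ∎

## 4. Proof of Theorem C

Normal operators are formally normal. Conversely, let $C$ be formally normal. We must show that $\mathcal D(C^*)\subseteq\mathcal D(C)$.

By (3), we may take $h=h_1$ finite everywhere. Let $P_k$ and $Q_k$ be the operators of multiplication by the indicators of $\{h\le k\}$ and $\{h\circ\phi\le k\}$, respectively. By (1), $P_k$ maps $L^2(\mu)$ into $\mathcal D(C)$, and $T_k:=CP_k$ is bounded.

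For $g\in\mathcal D(C)$ we have $Q_kCg=T_kg$. So $\langle Cg,Q_ku\rangle=\langle g,T_k^*u\rangle$ for all $u\in L^2(\mu)$, which means that
$$C^*Q_k=T_k^*\quad\text{on all of }L^2(\mu).$$

Let $f\in\mathcal D(C^*)$. Then $T_k^*f=P_kC^*f$. The vector $Q_kP_mf=P_mQ_kf$ lies in $\mathcal D(C)$, so (1) and formal normality give
$$\int_{\{h\le m,\ h\circ\phi\le k\}}|f|^2h\,d\mu=\|CQ_kP_mf\|^2=\|C^*Q_kP_mf\|^2=\|T_k^*P_mf\|^2.$$
Let $m\to\infty$. Since $P_mf\to f$ and $T_k^*$ is bounded, monotone convergence gives
$$\int_{\{h\circ\phi\le k\}}|f|^2h\,d\mu=\|T_k^*f\|^2=\|P_kC^*f\|^2\le\|C^*f\|^2.$$
Letting $k\to\infty$ gives $\int|f|^2h\,d\mu<\infty$. Hence $f\in\mathcal D(C)$. ∎

## 5. Two variants of the example

This section is not needed for Theorems A, B and C.

**A noninjective example.** In Section 3, delete the points $1',2',\dots$ and keep $0'$ with mass $1$. Then $(h_n(0'))_n=(1,0,0,\dots)$ is the moment sequence of the point mass at $0$. Lemma 2 applies at every $k\in\mathbb Z$ as before. So $C$ generates Stieltjes moment sequences, yet $C\chi_{\{0'\}}=0$. This recovers the negative answer to [5, Problem 3.3.6] obtained in [7].

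Adding hyponormality to the moment property does not restore Lambert's criterion either.

**Proposition 3.** *For $r=5/24$, the operator of Section 3 generates Stieltjes moment sequences and is hyponormal, but it is not subnormal.*

*Proof.* The moment property was proved above for all $0<r\le1$.

For hyponormality we use the known test [5, Proposition 3.1.2] and include the proof that it suffices. Put $w(y)=\mu(\phi^{-1}\{y\})>0$. For every $x\in X$,
$$\sum_{y\in\phi^{-1}\{x\}}\frac{\mu\{y\}^2}{w(y)}\le\mu\{x\}.$$
Indeed, the left side equals $r^j$ for $x=j'$, and it equals $1/5+24/5=5$ for $x=-1$. For any other integer $x=k$, it is at most $5^{2(k+1)^2-(k+2)^2}=5^{k^2-2}$. For $f,g\in\mathcal D(C)$, the Cauchy–Schwarz inequality now gives
$$|\langle f,Cg\rangle|^2\le\Big(\sum_y|f(y)|^2w(y)\Big)\Big(\sum_y|g(\phi(y))|^2\frac{\mu\{y\}^2}{w(y)}\Big)\le\|Cf\|^2\|g\|^2.$$
This is (4), so $C$ is hyponormal.

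Suppose that $N$ is a normal extension of $C$. Put $u=\chi_{\{0\}}+24\chi_{\{0'\}}$ and $g=\chi_{\{-1\}}$; both lie in $\mathcal D^\infty$. Then
$$\|N^*u\|^2=\|Cu\|^2=125,\qquad\langle N^*u,g\rangle=\langle u,Cg\rangle=25,\qquad\|g\|^2=5.$$
So $\|N^*u-5g\|^2=125-250+125=0$, that is, $N^*u=5g$. By normality,
$$\|C^2u\|^2=\|N^*Nu\|^2=\|NN^*u\|^2=25\|Cg\|^2=50.$$
But $\|C^2u\|^2\ge\mu\{2\}=625$, a contradiction. ∎
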